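\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[font=footnotesize,labelfont=bf]{caption}
\usepackage{enumerate}

\begin{document}

\begin{center}
\Large{\textbf{An exactly $\Lambda$CDM cosmological model induced from higher dimensions with the least possible variation of $G$}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{.6cm}

\hrule \vspace{0.3cm}
\noindent {\small\textbf{Abstract}\\
Cosmological solutions of Einstein's equations in $1+3+n$ dimensions are studied with a flat external space, a compact flat internal space and a fluid whose pressures along the two spaces may differ. The kinematical constraint of Akarsu and Dereli is replaced by one that can be integrated for every $n$. For each $n\geq2$ a smooth solution is obtained that satisfies the dominant energy condition from the Big Bang to the present, has exactly the scale factor of the $\Lambda$CDM model, radiation included, and has a four dimensional gravitational coupling $G$ with no drift today. For $\Omega_m=0.3$, $G$ equals its present value $G_0$ at all redshifts $z\geq60$, and so at recombination and nucleosynthesis. In between it reaches a maximum $\Gamma_nG_0$, with $1.20<\Gamma_n<1.24$ for all $n$. This excursion is proved to be the least possible: given the same expansion history and no drift today, no solution that obeys the null energy condition has a smaller one, for any time dependent Ricci-flat internal metric and for a class of curved and warped ones. The smallest present drift that allows the $\Lambda$CDM expansion to last forever is also determined.}
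\vspace{0.3cm}
\hrule

\section{Introduction}

If spacetime has more than four dimensions, the extra ones need not be at rest while the observed ones expand \cite{OverduinWesson}. Cosmologies with an evolving internal space have been studied since the early 1980s \cite{Chodos,Freund,DereliTucker}. Such a model has to meet two demands besides keeping the internal space small. The external space should follow the observed expansion history, for which the $\Lambda$-Cold Dark Matter ($\Lambda$CDM) model is the standard reference. Moreover, the four dimensional gravitational coupling $G$, which is inversely proportional to the internal volume, should respect the limits on its variation \cite{Uzan}. Lunar laser ranging gives $\dot G/G=(-5.0\pm9.6)\times10^{-15}\,{\rm yr}^{-1}$ today \cite{Biskupek}, and primordial nucleosynthesis requires $G$ to have been within several per cent of its present value $G_0$ \cite{Alvey}.

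Akarsu and Dereli \cite{AD} coupled higher dimensional Einstein gravity to an isotropic fluid and fixed the product of the external and internal Hubble parameters to be constant. For three internal dimensions they found an exact solution of $\Lambda$CDM type, with external scale factor proportional to $\sinh^{1/3}(\sqrt\lambda\,t)$. It was later extended to any number of internal dimensions \cite{ADKS} and to an anisotropic external space \cite{Katirci}. The resemblance to $\Lambda$CDM is qualitative, since the early universe in this solution expands as $t^{1/3}$. With the parameters of \cite{AD} one also finds $G\simeq3.3\,G_0$ at early times and $\dot G/G\simeq-1.3\times10^{-10}\,{\rm yr}^{-1}$ today. The Friedmann equation of $\Lambda$CDM has been obtained exactly by keeping the total spatial volume constant \cite{ADK}, but then $G$ grows as the cube of the scale factor.

There are general obstacles as well. Cline and Vinet \cite{Cline} showed that acceleration driven by evolving extra dimensions tends to conflict with the limits on $\dot G$, and noted the loophole that the internal space might be momentarily at rest today. Wesley and Steinhardt \cite{Wesley,SW1,SW2} derived differential inequalities for the internal volume from the null energy condition (NEC), for Ricci-flat and conformally Ricci-flat internal spaces. Montefalcone, Steinhardt and Wesley \cite{MSW} integrated them for exponential quintessence histories and found that the limits on $G$ today and at nucleosynthesis cannot both be met. These inequalities are necessary conditions only, and they rest on a restriction on the metric that has been questioned \cite{Koster}. They are also written for the Einstein frame scale factor. When matter is minimally coupled to the higher dimensional metric, as in \cite{AD}, the observed scale factor is the one in that metric, and we shall see that the difference matters even when $\dot G=0$.

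In this paper we work with the observed scale factor and find the best model allowed by the NEC. For every number $n\geq2$ of internal dimensions we show the following.
\begin{enumerate}[(i)]
\item There is a smooth solution with a toroidal internal space that has exactly the $\Lambda$CDM expansion history and satisfies the dominant energy condition (DEC) from the Big Bang to the present. It has $\dot G=0$ today, $G=G_0$ throughout the early universe, and $G_0\leq G\leq\Gamma_nG_0$ in between, where $\Gamma_n$ is an explicit integral.
\item Every solution in the class of Section \ref{sec:bound} that obeys the NEC, with the same history and with $\dot G=0$ today, reaches $G\geq\Gamma_nG_0$. This class contains all unwarped, time dependent Ricci-flat internal metrics.
\item For $\Omega_m=0.3$ one has $1.20<\Gamma_n<1.24$, and in (i) one may take $G=G_0$ for all $z\geq60$.
\end{enumerate}
The idea of bounding all solutions by those that saturate the NEC is taken from \cite{SW2}. The new points are that the relevant inequality is linear in the observed frame, that its saturating solution obeys the full DEC, and that this solution can be joined to a standard early universe.

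\section{The model}

We start from Einstein's equations in $1+3+n$ dimensions,
\begin{equation}
R_{\mu\nu}-\tfrac12Rg_{\mu\nu}=\kappa T_{\mu\nu},
\end{equation}
with the sign convention in which spheres have positive curvature. The metric and the source are
\begin{equation}\label{metric}
ds^2=-dt^2+a^2(t)\,d\mathbf{x}^2+s^2(t)\,(d\theta_1^2+\dots+d\theta_n^2),
\end{equation}
\begin{equation}
{T^\mu}_\nu={\rm diag}[-\rho,\,p_a,p_a,p_a,\,p_s,\dots,p_s],
\end{equation}
where the $\theta$'s are periodic. With $H=\dot a/a$ and $h=\dot s/s$, the field equations can be arranged as
\begin{subequations}\label{EFE}
\begin{align}
\kappa\rho&=3H^2+3nHh+\tfrac12n(n-1)h^2,\label{EFE1}\\
\kappa(\rho+p_a)&=-2\dot H-n\dot h+nh(H-h),\label{EFE2}\\
\kappa(\rho+p_s)&=-3\frac{\ddot a}{a}-(n-1)\dot h+3Hh.\label{EFE3}
\end{align}
\end{subequations}
The NEC holds when the last two expressions are non-negative, and the DEC holds when $\rho\geq|p_a|$ and $\rho\geq|p_s|$. The four dimensional coupling is $G\propto1/V$, where $V\propto s^n$ is the internal volume. A subscript $0$ marks present values, and we set $a_0=1$, so that $1+z=1/a$. Then
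\begin{equation}\label{G}
\frac{\dot G}{G}=-nh,\qquad \ln\frac{G(t)}{G_0}=n\int_t^{t_0}h\,dt'.
\end{equation}

The three equations (\ref{EFE}) contain five unknown functions, so two conditions are to be added. The first is that the external space expands exactly as in $\Lambda$CDM:
\begin{equation}\label{LCDM}
H^2=H_0^2\left(\Omega_ra^{-4}+\Omega_ma^{-3}+\Omega_\Lambda\right),\qquad \Omega_r+\Omega_m+\Omega_\Lambda=1.
\end{equation}
We take $\Omega_r\geq0$ and $\Omega_m,\Omega_\Lambda>0$, and assume that
\begin{equation}\label{params}
q_0<0,\qquad 8\,\Omega_r\Omega_\Lambda\leq9\,\Omega_m^2,
\end{equation}
where $q=-\ddot aa/\dot a^2$ is the deceleration parameter. The observed values satisfy (\ref{params}) by a wide margin.

The second condition cannot be the isotropy of the pressure that is assumed in \cite{AD,ADKS}. For $p_a=p_s$, the difference of (\ref{EFE2}) and (\ref{EFE3}) shows that $(H-h)a^3V$ is constant. If $h_0=0$, a further integration gives
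\begin{equation}
\frac{V}{V_0}=a^n\left[1+nH_0\int_t^{t_0}\frac{dt'}{a^{n+3}}\right]\geq\frac{n}{n+3}\,\frac{H_0}{H}\,a^{-3},
\end{equation}
where we used that $H$ decreases with time. At recombination this means $G<10^{-4}G_0$ for every $n$.

We therefore allow $p_a\neq p_s$ and look for a kinematical condition. In place of the constraint $Hh={\rm const.}$ of \cite{AD}, we propose
\begin{equation}\label{constraint}
\frac{\dot a}{a}\,\frac{\dot s}{s}=\frac{\ddot a}{a}+\frac{n-1}{3}\,\frac{d}{dt}\left(\frac{\dot s}{s}\right).
\end{equation}
By (\ref{EFE3}) it is equivalent to $p_s=-\rho$. For $n=1$ it gives $s\propto\dot a$ and $\dot G/G=qH$, so that a small drift is impossible. From now on $n\geq2$, and we write
\begin{equation}
\gamma=\frac{3}{n-1}\in(0,3],\qquad n\gamma=3+\gamma .
\end{equation}
Equation (\ref{constraint}) is linear in $h$, and for any $a(t)$ its solution is
\begin{equation}\label{he}
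h_e(t)=a^\gamma\left[h_0+\gamma\int_t^{t_0}\ddot a\,a^{-1-\gamma}\,dt'\right].
\end{equation}
An integration by parts expresses it through $H(z)$ alone:
\begin{equation}
h_e(z)=\frac{h_0+\gamma H_0}{(1+z)^\gamma}-\gamma H(z)+\frac{\gamma(1+\gamma)}{(1+z)^\gamma}\int_0^zH(z')(1+z')^{\gamma-1}dz'.
\end{equation}
The corresponding gravitational coupling is $G=G_0e^{\Phi}$, with
\begin{equation}\label{Phi}
\Phi=n\int_t^{t_0}h_e\,dt'=n\int_0^z\frac{h_e(z')\,dz'}{(1+z')H(z')}.
\end{equation}
We concentrate on $h_0=0$, that is, on a vanishing drift today. Other values of $h_0$ are considered in Section \ref{sec:opt}.

\section{An effective four dimensional $\Lambda$CDM cosmology}

\subsection{Solution of the higher dimensional equations}\label{sec:sol}

In the history (\ref{LCDM}), $\ddot a$ changes sign once, from negative to positive, and the integral in (\ref{he}) tends to $-\infty$ as $t\to0$. Hence there is a unique time $t_*<t_0$ with
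\begin{equation}\label{tstar}
\int_{t_*}^{t_0}\ddot a\,a^{-1-\gamma}\,dt=0 .
\end{equation}
It lies in the decelerating era, so $q_*=q(t_*)>0$. We have $h_e>0$ for $t_*<t<t_0$ and $h_e<0$ for $t<t_*$. Thus $\Phi$ is greatest at $t_*$, and we define
\begin{equation}
\Gamma_n=e^{\Phi(t_*)}>1 .
\end{equation}
We shall impose the constraint for $t\geq t_*$ and bring the internal space to rest at earlier times.

To check the energy conditions we use $N=\ln a$ as the time variable, denote $d/dN$ by a prime, and put
\begin{equation}
\epsilon=-\frac{\dot H}{H^2}=1+q,\qquad \zeta=\frac{nh}{H}=-(\ln G)' .
\end{equation}
The field equations become
\begin{subequations}\label{EAB}
\begin{align}
E\equiv\frac{\kappa\rho}{H^2}&=3+3\zeta+\frac{n-1}{2n}\zeta^2,\\
A\equiv\frac{\kappa(\rho+p_a)}{H^2}&=2\epsilon-\zeta'+(1+\epsilon)\zeta-\frac{\zeta^2}{n},\\
B\equiv\frac{\kappa(\rho+p_s)}{H^2}&=3(\epsilon-1)-\frac{n-1}{n}(\zeta'-\epsilon\zeta)+\frac{3\zeta}{n},
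\end{align}
\end{subequations}
and the DEC reads $0\leq A\leq2E$, $0\leq B\leq2E$. In the history (\ref{LCDM}), $\epsilon$ decreases with time and $0<\epsilon\leq2$.

Consider first the interval $t_*\leq t\leq t_0$. There $B=0$, which is to say
\begin{equation}\label{zetaeq}
\zeta'=(\gamma+\epsilon)\zeta+(3+\gamma)(\epsilon-1).
\end{equation}
Substituting this in $A$ we obtain
\begin{equation}\label{AD}
A=\gamma D+\zeta\left(1-\frac{\zeta}{n}\right),\qquad D\equiv n-\frac{n+2}{3}\,\epsilon-\zeta .
\end{equation}
The jerk parameter $j=\dddot a/(aH^3)$ satisfies $\epsilon'=1-j-3\epsilon+2\epsilon^2$. Together with (\ref{zetaeq}) and $(n+2)(3+\gamma)=3n(1+\gamma)$, this gives
\begin{equation}\label{Deq}
D'=(\gamma+\epsilon)D-\frac{n+2}{3}\left[\epsilon^2-(j-1)\right].
\end{equation}
Suppose that
\begin{equation}\label{jerk}
j\leq1+(1+q)^2 .
\end{equation}
Then $D\exp[-\int(\gamma+\epsilon)dN]$ does not increase with time. Today $\zeta=0$ and $\epsilon<1$, so $D>0$. It follows that $D>0$ at all earlier times. On $[t_*,t_0]$ we also have $\zeta\geq0$, hence $0\leq\zeta<n$ and $0<D<n$. Equation (\ref{AD}) now yields
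\begin{equation}\label{DEClate}
0<A<3+\gamma+\zeta\leq6+\zeta\leq2E,
\end{equation}
and the DEC holds. Note that $\zeta<n$ means $h<H$: the internal space expands in this era, but more slowly than the external space.

It remains to verify (\ref{jerk}). Let $r$, $m$ and $l$ be the instantaneous fractions of radiation, matter and $\Lambda$ in (\ref{LCDM}). Then $j=1+2r$ and $2\epsilon=3m+4r$. Using $r+m+l=1$ we find
\begin{equation}
4\left[\epsilon^2-(j-1)\right]=9m^2-8rl+16mr+8r^2 .
\end{equation}
The ratio $rl/m^2=a^2\,\Omega_r\Omega_\Lambda/\Omega_m^2$ is at most $9/8$ for $a\leq1$ by (\ref{params}), so (\ref{jerk}) holds.

We turn to $t<t_*$, where $1+q_*\leq\epsilon\leq2$. Let $N_*=\ln a(t_*)$, choose $L$ such that
\begin{equation}\label{L}
L\geq\pi,\qquad L>\frac{7\ln\Gamma_n}{\min\{1,\,3q_*\}},
\end{equation}
and with $k=2L^{-1}\ln\Gamma_n$ set
\begin{equation}\label{pulse}
\zeta=\begin{cases}
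-k\sin^2\left[\pi(N_*-N)/L\right], & N_*-L\leq N\leq N_*,\\
0, & N\leq N_*-L.
\end{cases}
\end{equation}
The integral of (\ref{pulse}) is $-\ln\Gamma_n$. Therefore $G=G_0$ for $N\leq N_*-L$, and $G$ rises monotonically to $\Gamma_nG_0$ at $N_*$. Since $-k\leq\zeta\leq0$, $|\zeta'|\leq k$ and $n\geq2$, equations (\ref{EAB}) give
\begin{equation}
2-4k-\tfrac12k^2\leq A\leq4+k,\qquad 3q_*-\tfrac72k\leq B\leq3+k,\qquad 2E\geq6-6k .
\end{equation}
By (\ref{L}) we have $7k<\min\{2,6q_*\}$, so all the inequalities of the DEC hold strictly.

So far $\zeta$ is continuous, but $\zeta'$, and with it the pressures, jumps at $N_*$. The jump can be removed without changing the solution for $t\geq t_*$. Continue $\zeta_e=nh_e/H$ to a short interval $[N_*-\delta,N_*]$, on which $\zeta_e\leq0$. Take $\zeta=\chi\zeta_e$ there, where $\chi$ is smooth and non-decreasing, vanishes near $N_*-\delta$ and equals $1$ near $N_*$. Writing $e=-\chi'\zeta_e\geq0$, and $A_e$ for the value of $A$ on $\zeta_e$, we have
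\begin{equation}
\begin{aligned}
A&=\chi A_e+2(1-\chi)\epsilon+e+\chi(1-\chi)\frac{\zeta_e^2}{n},\\
B&=3(1-\chi)(\epsilon-1)+\frac{n-1}{n}\,e .
\end{aligned}
\end{equation}
At $N_*$ we have $0<A_e=2\epsilon-(3+\gamma)q_*<4$, so $A$ and $B$ are non-negative for small $\delta$. Because $\zeta_e=O(N_*-N)$, we can arrange $e\leq1$ by letting $\chi$ vary slowly as a function of $\ln(N_*-N)$. Then $A\leq5+O(\delta)$ and $B\leq4$, while $2E=6+O(\delta)$, and the DEC holds on this interval. For $N\leq N_*-\delta$ we replace (\ref{pulse}) by a $C^1$-close, smooth, non-positive function supported in $(N_*-L,N_*-\delta)$, normalized so that the total integral is still $-\ln\Gamma_n$. The DEC persists, since it held strictly. The resulting solution is smooth and has all the properties listed in (i) of the Introduction.

\subsection{The effective four dimensional universe}\label{sec:eff}

An observer who measures only the kinematics of the external space finds precisely the $\Lambda$CDM model, with its radiation, matter and accelerating eras. For $N\leq N_*-L$ the internal space is static and $G=G_0$. Equations (\ref{EFE}) then reduce to the usual Friedmann equations together with $p_s=(3p_a-\rho)/2$, the known condition for static extra dimensions \cite{Bringmann}. Up to the present the size of the internal space stays between $\Gamma_n^{-1/n}s_0$ and $s_0$, and $s_0$ may be as small as we like.

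Let us now evaluate $\Gamma_n$. Only $z<1.6$ will be involved, where radiation is less than $10^{-3}$ of the total, so we set $\Omega_r=0$ for this purpose. With $H_\Lambda=H_0\sqrt{\Omega_\Lambda}$, $\tau=\frac32H_\Lambda t$, $S=\sinh\tau$ and $C=\coth\tau$, we have $a^3\propto S^2$, $H=H_\Lambda C$ and $\ddot a/a=H_\Lambda^2(1-\frac12S^{-2})$. Define $M$, $P$ and $\Pi$ by
\begin{equation}
\frac{dM}{d\tau}=\left(1-\frac{1}{2S^2}\right)S^{-2\gamma/3},\qquad \frac{dP}{d\tau}=S^{2\gamma/3},\qquad \frac{d\Pi}{d\tau}=P\,\frac{dM}{d\tau}.
\end{equation}
Then (\ref{he}) and (\ref{Phi}) become
\begin{subequations}\label{closed}
\begin{align}
nh_e&=\tfrac23(3+\gamma)H_\Lambda S^{2\gamma/3}\left[M(\tau_0)-M(\tau)\right],\label{closeda}\\
\Phi&=\tfrac49(3+\gamma)\left\{\Pi(\tau_0)-\Pi(\tau)-P(\tau)\left[M(\tau_0)-M(\tau)\right]\right\},
\end{align}
\end{subequations}
and $\tau_*<\tau_0$ solves $M(\tau_*)=M(\tau_0)$. The integrals are elementary for $n=2$, for $n=3$ and in the limit $n\to\infty$:
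\begin{equation}\label{MPP}
\begin{array}{c|ccc}
\gamma & M & P & \Pi\\ \hline
3 & \frac16C(C^2-9) & \frac14\sinh2\tau-\frac{\tau}{2} & \frac1{12}\left[S^{-2}-2\ln S+\tau C(9-C^2)\right]\\[4pt]
\frac32 & \frac54\ln\tanh\frac\tau2+\frac{C}{4S} & \cosh\tau & \ln S+\frac14S^{-2}\\[4pt]
0 & \tau+\frac12C & \tau & \frac12\left(\tau^2+\tau C-\ln S\right)
\end{array}
\end{equation}
For $n=2$ the two expansion rates are related algebraically:
\begin{equation}
3(H^2-H_\Lambda^2)\,h=(H-H_0)\left(9H_\Lambda^2-H^2-HH_0-H_0^2\right).
\end{equation}
Taking $\Omega_m=0.3$, so that $\sinh^2\tau_0=7/3$, we obtain the values in Table \ref{tab}.

\begin{table}[ht]
\centering
\begin{tabular}{c|cccccc}
$n$ & $\tau_*$ & $z_*$ & $q_*$ & $\ln\Gamma_n$ & $\Gamma_n$ & $\Phi(z=0.4)$\\ \hline
$2$ & $0.48573$ & $1.091$ & $0.195$ & $0.18858$ & $1.208$ & $0.09984$\\
$3$ & $0.43715$ & $1.255$ & $0.246$ & $0.19730$ & $1.218$ & $0.08727$\\
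$\infty$ & $0.36031$ & $1.582$ & $0.321$ & $0.20964$ & $1.233$ & $0.06873$
\end{tabular}
\caption{Values of the closed expressions (\ref{closed}) and (\ref{MPP}) for $\Omega_m=0.3$ and $\Omega_\Lambda=0.7$.}
\label{tab}
\end{table}

These three cases control all the others. We regard $\gamma\in[0,3]$ as a continuous parameter and use a simple observation. Since $\ddot a$ changes sign once, from negative to positive, an integral $\int_t^{t_0}\ddot a\,w\,dt'$ with $w>0$ that is non-negative remains so when $w$ is multiplied by a positive increasing function. Applied to (\ref{tstar}), this shows that $t_*$ does not decrease with $\gamma$. Hence for all $n$
\begin{equation}\label{zq}
1.09<z_*<1.59,\qquad q_*>0.195 .
\end{equation}
Next we insert (\ref{he}) in (\ref{Phi}) and use as a variable the number $u$ of e-folds between the two integration times. This gives
\begin{equation}
\frac{\Phi(t)}{3+\gamma}=\int_0^{-N(t)}e^{-\gamma u}\mu(u)\,du,\qquad
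\mu(u)=\int_{t_u}^{t_0}\frac{\ddot a}{a}\,\frac{dt'}{H\big(N(t')-u\big)},
\end{equation}
where $t_u$ is defined by $N(t_u)=N(t)+u$ and $H$ is viewed as a function of $N$. Let $\bar t$ be the value of $t_*$ for $\gamma=0$. For $t\geq\bar t$ we have $\int_{t_u}^{t_0}(\ddot a/a)\,dt'\geq0$, and $1/H$ is increasing, so $\mu\geq0$ by the same observation. By H\"older's inequality, $\Phi(t)/(3+\gamma)$ is then a log-convex function of $\gamma$. So is its maximum over $\bar t\leq t\leq t_0$, which is $\psi(\gamma)\equiv\ln\Gamma_n/(3+\gamma)$.

All $n\geq3$ lie in $0<\gamma\leq\frac32$, where log-convexity gives
\begin{equation}\label{sandwich}
\psi(\tfrac32)\left[\frac{\psi(\frac32)}{\psi(3)}\right]^{1-2\gamma/3}\leq\psi(\gamma)\leq\psi(0)\left[\frac{\psi(\frac32)}{\psi(0)}\right]^{2\gamma/3}.
\end{equation}
From Table \ref{tab}, $\psi(0)=0.06988$, $\psi(\frac32)=0.04385$ and $\psi(3)=0.03143$. Multiplied by $3+\gamma$, the left-hand side is log-concave, so it is smallest at an end point. This is $\gamma=0$, where it exceeds $0.183$. The right-hand side multiplied by $3+\gamma$ is largest at $\gamma\simeq0.22$, where it is below $0.211$. Including the case $n=2$, we conclude that
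\begin{equation}\label{Gammabounds}
1.20<\Gamma_n<1.24\qquad\text{for every } n\geq2 .
\end{equation}
The same lower estimate, applied to the last column of the table, gives $\Phi(z=0.4)>0.067$ for every $n$.

By (\ref{zq}) and $\ln\Gamma_n<0.211$, the second condition in (\ref{L}) holds for any $L\geq2.6$. We may therefore take $L=\pi$. Since $2.59\,e^\pi<60$, we have $G=G_0$ for all $z\geq60$.

In short, both the expansion rate and the gravitational coupling take their standard values at nucleosynthesis and at recombination. Today $\dot G=0$ and $\ddot G/G=(3+\gamma)|q_0|H_0^2<2\times10^{-20}\,{\rm yr}^{-2}$, far below the sensitivity of about $10^{-16}\,{\rm yr}^{-2}$ reached by lunar laser ranging \cite{Biskupek}. The price is an excursion of $G$ by more than $20\%$ at $z_*$. We show next that it cannot be reduced.

\section{Optimality of the kinematical constraint}\label{sec:opt}

\subsection{The gravitational coupling in the past}\label{sec:bound}

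One might hope to do better by letting the shape of the internal space evolve, or by making it inhomogeneous, curved or warped. Consider then
\begin{equation}\label{general}
ds^2=W^2(y)\left[-dt^2+a^2(t)\,d\mathbf{x}^2\right]+g_{\alpha\beta}(t,y)\,dy^\alpha dy^\beta ,
\end{equation}
where the $y^\alpha$ are coordinates on a closed connected $n$-manifold, $W>0$, and $a(t)$ is arbitrary. Now $G\propto1/V$ with $V=\int W^2\sqrt g\,d^ny$. We define $h=\dot V/(nV)$, so that (\ref{G}) still holds, and split
\begin{equation}
\tfrac12\dot g_{\alpha\beta}=\frac{\xi}{n}\,g_{\alpha\beta}+\sigma_{\alpha\beta}
\end{equation}
with $\sigma$ traceless. We allow any one of the following cases.
\begin{enumerate}[(a)]
\item $W=1$ and $g(t)$ is Ricci-flat at each time, with no restriction on $\xi$ or $\sigma$.
\item $W=1$, $\xi$ is independent of $y$, and at each time the scalar curvature $R_g$ is non-positive at some point. The last requirement holds for every metric on a torus \cite{GL}.
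\item $\xi$ is independent of $y$, and $g=W^{2b}\bar g$, where $b$ is a constant and $\bar g(t)$ has scalar curvature $\bar R\leq0$. The values $b=0$ and $b=-1$ include the two families of \cite{SW1}, for a static warp factor.
\end{enumerate}

In an orthonormal frame, with $x$ an external direction, the Ricci tensor of (\ref{general}) has
\begin{subequations}
\begin{align}
R_{00}&=-\frac{1}{W^2}\left(3\frac{\ddot a}{a}+\dot\xi+\frac{\xi^2}{n}+|\sigma|^2\right)+\frac{\Delta W}{W}+3\frac{|\nabla W|^2}{W^2},\\
R_{xx}&=\frac{1}{W^2}\left(\dot H+3H^2+H\xi\right)-\frac{\Delta W}{W}-3\frac{|\nabla W|^2}{W^2},\\
\sum_\alpha R_{\alpha\alpha}&=\frac{1}{W^2}\left(\dot\xi+\xi^2+3H\xi\right)+R_g-4\frac{\Delta W}{W},
\end{align}
\end{subequations}
where $\nabla$ and $\Delta$ refer to $g$. We apply the NEC to the null vectors $e_0\pm e_x$, and to $e_0\pm e_\alpha$ summed over $\alpha$. The mixed components cancel between the two signs, leaving
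\begin{subequations}\label{point}
\begin{align}
-2\dot H-\dot\xi-\frac{\xi^2}{n}+H\xi-|\sigma|^2&\geq0,\\
-3n\frac{\ddot a}{a}-(n-1)\dot\xi+3H\xi-n|\sigma|^2+W^2U&\geq0,
\end{align}
\end{subequations}
where $U=R_g+(n-4)\Delta W/W+3n|\nabla W|^2/W^2$. We claim that in all three cases these imply
\begin{subequations}\label{master}
\begin{align}
n\dot h&\leq-2\dot H+nh(H-h),\label{masterE}\\
(n-1)\dot h&\leq3\left(Hh-\frac{\ddot a}{a}\right).\label{masterI}
\end{align}
\end{subequations}

In cases (b) and (c) we have $\xi=nh$, and it is enough to evaluate (\ref{point}) at a point where $U\leq0$. In case (b) there is such a point by assumption. In case (c), at a critical point of $W$,
\begin{equation}
U=W^{-2b}\left\{\bar R+\left[n-4-2b(n-1)\right]\frac{\bar\Delta W}{W}\right\},
\end{equation}
and this is non-positive either at the maximum or at the minimum of $W$.

In case (a) we have $U=0$, and we average over the internal space. Let $\langle\,\cdot\,\rangle$ be the volume average and $v=\langle(\xi-nh)^2\rangle$. Then $\langle\xi\rangle=nh$ and $\langle\dot\xi\rangle=n\dot h-v$. The averages of (\ref{point}) are
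\begin{equation}
-2\dot H-n\dot h+nh(H-h)\geq\Sigma,\qquad 3\left(Hh-\frac{\ddot a}{a}\right)-(n-1)\dot h\geq\Sigma,
\end{equation}
with $\Sigma=\langle|\sigma|^2\rangle-(1-\frac1n)v$. To see that $\Sigma\geq0$ we adapt an argument of De Lellis and Topping \cite{DT}. At a Ricci-flat metric, $\dot R_g=\nabla^\alpha\nabla^\beta\dot g_{\alpha\beta}-2\Delta\xi$. As this must vanish,
\begin{equation}
\nabla^\alpha\nabla^\beta\sigma_{\alpha\beta}=\left(1-\tfrac1n\right)\Delta\xi .
\end{equation}
Let $\varphi$ solve $\Delta\varphi=\xi-nh$. Bochner's identity gives $\langle|\nabla\nabla\varphi|^2\rangle=v$, so the traceless part of $\nabla\nabla\varphi$ has mean square $(1-\frac1n)v$. Multiplying the last equation by $\varphi$, integrating by parts and using the Cauchy--Schwarz inequality, we find
\begin{equation}
\left(1-\tfrac1n\right)v=\langle\sigma^{\alpha\beta}\nabla_\alpha\nabla_\beta\varphi\rangle\leq\langle|\sigma|^2\rangle^{1/2}\left[\left(1-\tfrac1n\right)v\right]^{1/2}.
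\end{equation}
Hence $\Sigma\geq0$, and (\ref{master}) is proved. In particular, the restriction on the metric discussed in \cite{Koster} is not needed in this case.

For $n=1$, inequality (\ref{masterI}) reads $-\dot G/G\geq-qH$ in an expanding universe, which the present data exclude. For $n\geq2$, its case of equality is our constraint (\ref{constraint}). Let $h_e$ be the solution (\ref{he}) with the same $h_0$ as $h$. Then $a^{-\gamma}(h-h_e)$ is non-increasing and vanishes at $t_0$, so
\begin{equation}\label{compare}
h\geq h_e\quad\text{for } t\leq t_0,\qquad h\leq h_e\quad\text{for } t\geq t_0 .
\end{equation}
Integrating, we arrive at the following bound. \emph{For any expansion history and any present drift, a solution of type (a), (b) or (c) that obeys the NEC satisfies}
\begin{equation}\label{bound}
G(t)\geq G_0\,e^{\Phi(t)}\qquad\text{for all } t\leq t_0,
\end{equation}
\emph{with $\Phi$ given by (\ref{he}) and (\ref{Phi}).}

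For $\Lambda$CDM and $h_0=0$, the solution of Section \ref{sec:sol} attains (\ref{bound}) at every redshift $0\leq z\leq z_*$, and its $G$ never exceeds $\Gamma_nG_0$. Thus $\Gamma_n$ is the exact minimum of $\sup_{t\leq t_0}G/G_0$, whether one imposes the NEC or the DEC. A small present drift does not alter the conclusion. It changes $\Phi$ by at most $|\dot G/G|_0\,(t_0-t)$, which is below $10^{-3}$ for the drifts allowed by \cite{Biskupek}.

\subsection{The future of the universe}

The solution of \cite{AD} accelerates forever, at the cost of a large drift. We now show that this cost is unavoidable. Let (\ref{LCDM}) hold for all $t\geq t_0$, and put
\begin{equation}
h_c=\gamma\int_{t_0}^\infty\ddot a\,a^{-1-\gamma}\,dt=\gamma\int_0^\infty(-qH)\,e^{-\gamma N}dN\geq|q_0|H_0,
\end{equation}
where we used that $-qH=(\ddot a/a)/H$ is increasing in the accelerating era. If $h_0<h_c$, then $h_e\to-\infty$, and so does $h$ by (\ref{compare}). Since $\dot H$ is bounded, (\ref{masterE}) eventually gives $\dot h\leq-h^2/2$, and $h$ diverges in a finite time. Hence a solution of type (a), (b) or (c) that obeys the NEC can exist for all future times only if
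\begin{equation}\label{threshold}
-\left(\frac{\dot G}{G}\right)_0\geq nh_c\geq n|q_0|H_0 .
\end{equation}

For $\Omega_r=0$ the first inequality is sharp. The solution (\ref{he}) with $h_0=h_c$ is positive for $t\geq t_0$. It is the limit, as $T\to\infty$, of the solutions of (\ref{constraint}) with $h(T)=0$. The argument from (\ref{Deq}) to (\ref{DEClate}) applies to each of them with $T$ in place of $t_0$, because $j=1$. The limit therefore obeys the DEC for all $t\geq t_0$. For $\Omega_m=0.3$, replacing $M(\tau_0)$ by $M(\infty)$ in (\ref{closeda}) gives $nh_c=1.37H_0$ for $n=2$ and $2.20H_0$ for $n=3$.

The observed drift is smaller than (\ref{threshold}) by more than three orders of magnitude. In these models the $\Lambda$CDM era must therefore end, in line with the transience found in the Einstein frame in \cite{SW1}. It need not end in a singularity. For instance, our solution can be continued from $t_0$ with a static internal space and $a\propto(t-{\rm const.})^{2/3}$. Then $H$, $h$ and $\rho$ are continuous, the pressures have a finite jump, and the DEC holds forever.

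\section{Final remarks}

Our solution does not contradict the results of \cite{SW1,SW2,MSW}, which concern the Einstein frame metric, $V/V_0$ times the observed one. At an instant when $h=0$ the Einstein frame deceleration parameter is $q_E=q-n\dot h/(2H^2)$, and (\ref{masterI}) gives
\begin{equation}
q_E\geq-\frac{n+2}{2(n-1)}\,q .
\end{equation}
If the observed universe accelerates with $\dot G=0$, the Einstein frame universe decelerates. The two expansion histories thus cannot be identified, however small the present drift may be.

It follows from our construction that the limits on $G$ today, at recombination and at nucleosynthesis do not by themselves exclude flat extra dimensions obeying the DEC. The decisive epoch is $z\lesssim1.6$. By (\ref{bound}), $G$ must have exceeded $G_0$ by about $7\%$ or more at $z=0.4$, within the lifetime of the Sun. This is a mean drift of about $1.6\times10^{-11}\,{\rm yr}^{-1}$, ten times the helioseismic limit \cite{Guenther}. That limit assumes a power law for $G(t)$, so the comparison is strong evidence against these models rather than a formal exclusion. If stellar data rule out the profile $G_0e^{\Phi}$ and everything above it, then for the $\Lambda$CDM history they rule out all of the cases (a)--(c) with the NEC, for every $n$ and every compactification scale. Internal spaces of positive curvature are not covered by this statement.

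We should also state the limits of the construction. It concerns the homogeneous background only, and we have not studied perturbations or post-Newtonian tests. The history (\ref{LCDM}) and the condition $h_0=0$ are inputs, and the source is read off from the field equations, so neither the size of $\Lambda$ nor the coincidence $\dot G=0$ is explained. The energy conditions refer to the total source. If ordinary matter with no internal pressure is split off and the remainder is required to obey the NEC by itself, the right-hand side of (\ref{masterI}) is lowered. The bound (\ref{bound}) then remains valid but is no longer attained.

\end{document}
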